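\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\title{A classification of the cocycles of homshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cohomology of the space of graph homomorphisms from $\Z^d$, $d\ge2$, to an arbitrary finite connected graph. Every cocycle with summable variation and values in a group with a complete bi-invariant metric is cohomologous to a homomorphic image of one explicit cocycle, and the homomorphism is unique up to conjugation. The summability condition is optimal, and bi-invariance cannot be dropped. The triviality criterion of Chandgotia, Gangloff, Hellouin de Menibus and Oprocha is a special case. We also compute, from an explicit finite cube complex, the cohomology with discrete abelian coefficients in every degree and the H\"older cohomology in every degree below $d$.
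\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} \emph{Primary: 37B51. Secondary: 37A20, 05C25.}

\tableofcontents

\section{Introduction}

A domino tiling or a proper three-colouring of the square lattice carries a height function, whose increments are read locally and cancel along closed paths. Conway and Lagarias \cite{CL} and Thurston \cite{Thu} developed noncommutative invariants of this kind. Schmidt \cite{Sch95} placed them in the cohomology of $\Z^d$-actions, where for $d\ge2$ one expects cocycles to be scarce, as they are in the smooth setting of Katok and Spatzier \cite{KS}. Under a specification hypothesis, he proved the triviality of H\"older cocycles with values in locally compact second countable groups with a bi-invariant metric.

When nontrivial cocycles exist, the best one can hope for is a \emph{fundamental cocycle}: one whose homomorphic images give, up to cohomology, all continuous cocycles with values in discrete groups. Schmidt \cite{Sch98} and Einsiedler \cite{Ein} found such cocycles for particular planar systems. See \cite{CT,Tho} for recent work on cocycles of subshifts and tilings.

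This article concerns the homshift $X^d_G$, whose configurations are the graph homomorphisms from the grid $\Z^d$ to a graph $G$. Throughout, $d\ge2$ and $G$ is finite, connected and has at least one edge. Loops are allowed. The closest earlier work is that of Chandgotia, Gangloff, Hellouin de Menibus and Oprocha \cite{CGHO}. They constructed a cocycle with values in the square group $\pi_1^\square(G)$ of \cite{GJKS,CGHO0}. They then proved that, when $X^d_G$ is mixing, all continuous cocycles with values in discrete groups are trivial if and only if the even part of the square group is trivial \cite[Theorem 1.1]{CGHO}.

That theorem does not describe the cohomology when it is nontrivial. It also leaves out non-mixing homshifts and non-discrete groups, and its authors point out that Schmidt's specification hypothesis is not available in general. Our main result removes these three restrictions. Let
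\[
\Gamma=\Gamma^d_G=\bigl\{(n,[w])\in\Z^d\times\pi_1^\square(G):\ |n|_1\equiv l(w)\pmod 2\bigr\},
\]
where $l(w)$ is the length of the closed walk $w$. In Section~\ref{s.kappa} we lift the square group cocycle to a locally constant cocycle $\kappa:\Z^d\times X^d_G\to\Gamma$.

\begin{theorem}\label{t.main}
Let $\GG$ be a group with a complete bi-invariant metric. Every cocycle $c:\Z^d\times X^d_G\to\GG$ with summable variation is continuously cohomologous to $\rho\circ\kappa$ for a homomorphism $\rho:\Gamma\to\GG$, which is unique up to conjugation in $\GG$. If $c$ is H\"older, the transfer function can be chosen H\"older.
\end{theorem}

The cohomology classes of these cocycles are thus in bijection with the conjugacy classes in $\Hom(\Gamma,\GG)$. The theorem applies to discrete groups, compact metrizable groups and Banach spaces. In particular, every homshift has a fundamental cocycle. Neither hypothesis can be removed.

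\begin{theorem}\label{t.sharp}
\begin{enumerate}
\item Suppose that $X^d_G$ is infinite. Let $\omega:\N\to(0,\infty)$ be nonincreasing, with limit $0$ and $\sum_r\omega(r)=\infty$. There is a real cocycle on $X^d_G$, with variation at most $\omega$, which is not continuously cohomologous to a locally constant cocycle.
\item On the space $X^d_{K_3}$ of proper three-colourings there is a H\"older cocycle with values in $\mathrm{GL}_2(\R)$ which is not continuously cohomologous to a locally constant cocycle.
\end{enumerate}
\end{theorem}

Our method extends to higher degrees. For a discrete abelian group $A$, write $H^k(X^d_G;A)$ for the cohomology of $\Z^d$ with coefficients in $C(X^d_G,A)$. It vanishes for $k>d$. Let $W$ be the finite cube complex with one $|I|$-dimensional cell for each $I\subset\{1,\dots,d\}$ and each graph homomorphism $\{0,1\}^I\to G$, faces being given by restriction.

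\begin{theorem}\label{t.higher}
Let $A$ be a discrete abelian group.
\begin{enumerate}
\item For $k<d$, we have $H^k(X^d_G;A)\cong H^k(W;A)$.
\item For $k<d$, the $k$-th cohomology group of the real H\"older cochains on $X^d_G$ is isomorphic to $H^k(W;\R)$.
\item If $X^d_G$ is infinite, then $H^d(X^d_G;A)\cong H^d(W;A)\oplus\bigoplus_{\N}A$.
\end{enumerate}
\end{theorem}

Hence the integral cohomology is finitely generated below degree $d$ and can be computed from $G$, although cohomological triviality is undecidable \cite[Theorem 1.2]{CGHO}. Katok and Katok \cite{KK} found a similar contrast between the top degree and the lower ones for actions by toral automorphisms.

The proofs have two ingredients. The first is topological. Local cochains live on complexes built from patterns on boxes. These are versions of the Anderson--Putnam and G\"ahler complexes \cite{AP,Sad}, and related constructions for subshifts appear in \cite{GP,Piv}. We show that their reduced homology vanishes below degree $d$ when the target graph can be contracted to an edge. This uses an induction on $d$ through graphs of walks, a device also found in \cite{CM,CGHO}. Since a box can itself be contracted to an edge, the method of acyclic models \cite{EM} transfers this information to every $G$.

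The second ingredient reduces summable variation to finite range. We use the holonomies of \cite{KS,Sch95} and follow them around closed chains, in the spirit of \cite{DK}. The chains come from folding the grid onto a box, so no gluing property is needed.

Sections~\ref{s.back} and~\ref{s.kappa} contain the definitions and the uniqueness of $\rho$. Section~\ref{s.window} proves the topological statement. Theorem~\ref{t.main} is proved in Sections~\ref{s.local} and~\ref{s.summable}, Theorem~\ref{t.sharp} in Section~\ref{s.sharp} and Theorem~\ref{t.higher} in Section~\ref{s.higher}. Section~\ref{s.cons} returns to cohomological triviality.

\section{Background}\label{s.back}

We write $e_1,\dots,e_d$ for the standard basis of $\Z^d$ and $B(r)=\llbracket-r,r\rrbracket^d$. A site $n$ is \textbf{even} or \textbf{odd} according to the parity of its $\ell^1$ norm $|n|_1$. A \textbf{box} is a product of nonempty finite intervals, seen as an induced subgraph of $\Z^d$. It is \textbf{thick} when each interval has at least two points.

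\subsection{Graphs}

Graphs are undirected. For walks we denote the length by $l(w)$, the reverse by $w^{-1}$ and concatenation by $w\odot w'$. \textbf{Square-equivalence} is the equivalence relation on walks generated by deleting closed subwalks of length $2$ or $4$. It preserves the endpoints and the parity of the length, and graph homomorphisms respect it. Two walks in $\Z^d$ with the same endpoints are square-equivalent, because consecutive steps can be exchanged and opposite steps cancelled.

Fix a vertex $a_0$ of $G$. The classes $[w]$ of closed walks at $a_0$ form the \textbf{square group} $\pi_1^\square(G)$. The classes of even length form the \textbf{even square group} $\mathcal E^\square_G$.

\subsection{Homshifts and folds}

We abbreviate $X=X^d_G$. The shift is given by $(\sigma^nx)_m=x_{m+n}$. A \textbf{chessboard} is a configuration which is constant on even sites and constant on odd sites. For a walk $\gamma$ in $\Z^d$, its image under $x$ is denoted by $x_\gamma$. The space $X$ is infinite exactly when some vertex of $G$ has two distinct neighbours.

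A \textbf{half-space} is a subset $H$ of $\R^d$ of the form $\{n_i\le t\}$ or $\{n_i\ge t\}$, with $t\in\Z$. The \textbf{fold} $F_H:\Z^d\to\Z^d$ sends $n$ to the closest point of $H\cap(n+2\Z e_i)$. It is a graph homomorphism fixing the sites of $H$. If $H\cap H'$ contains a thick box, then $F_H$ and $F_{H'}$ commute. If $H\subset H'$, their composition is $F_H$. A thick box $B$ is cut out by $2d$ half-spaces, and the composition $F_B$ of their folds retracts $\Z^d$ onto $B$. We write $xF$ for $x\circ F$.

The following fact is standard; compare \cite[Proposition 2.1]{CM}.

\begin{lemma}\label{l.extend}
Every homomorphism from a box to $G$ extends to $\Z^d$.
\end{lemma}

\begin{proof}
For a single site, use a chessboard. Otherwise, say that the first side has at least two points. For each direction $i$ in which the side is a point $\{t\}$, apply the homomorphism $n\mapsto n+(n_i-t)(e_1-e_i)$. Then fold in the remaining directions. This retracts $\Z^d$ onto the box.
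\end{proof}

\subsection{Cohomology}

A \textbf{cocycle} with values in a topological group $\GG$ is a continuous map $c:\Z^d\times X\to\GG$ such that
\[
c(m+n,x)=c(m,\sigma^nx)\,c(n,x).
\]
Two cocycles are (continuously) \textbf{cohomologous} if $c'(n,x)=b(\sigma^nx)c(n,x)b(x)^{-1}$ for a continuous \textbf{transfer function} $b:X\to\GG$. A cocycle is \textbf{trivial} if it is cohomologous to a homomorphism $\Z^d\to\GG$.

Given a metric on $\GG$, the \textbf{variation} of $c$ is
\[
\omega_c(r)=\sup\bigl\{\dist(c(e,x),c(e,y)):\ e\in\{\pm e_1,\dots,\pm e_d\},\ x=y\text{ on }B(r)\bigr\}.
\]
We say that $c$ has \textbf{summable variation} if $\sum_r\omega_c(r)<\infty$, and that it is \textbf{H\"older} if $\omega_c$ decays exponentially. H\"older functions on $X$ are defined in the same way. On $\mathrm{GL}_2(\R)$ we use a matrix norm.

\section{The extended square group cocycle}\label{s.kappa}

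For each vertex $a$ of $G$, fix a walk $t_a$ from $a_0$ to $a$, with $t_{a_0}$ of length zero. Set $\mu(a)=l(t_a)e_1$.

\begin{definition}
For $n\in\Z^d$, $x\in X$ and any walk $\gamma$ from $0$ to $n$, let
\[
\kappa(n,x)=\Bigl(\mu(x_0)+n-\mu(x_n),\ \bigl[t_{x_0}\odot x_\gamma\odot t_{x_n}^{-1}\bigr]^{-1}\Bigr).
\]
\end{definition}

This element does not depend on $\gamma$, and it lies in $\Gamma$ since $l(\gamma)\equiv|n|_1\pmod 2$. Concatenating walks gives the cocycle equation. The second coordinate is the square group cocycle of \cite{CGHO}.

Call the pair $(n,x)$ \textbf{null} if $x_\gamma$ is square-equivalent to a walk of length zero. In this case $n$ is even and $\kappa(n,x)=(n,1)$. An even $n$ and a chessboard always form a null pair.

\begin{proposition}\label{p.unique}
Let $\GG$ have a bi-invariant metric, and let $\rho,\rho':\Gamma\to\GG$ be homomorphisms. Then $\rho\circ\kappa$ and $\rho'\circ\kappa$ are cohomologous if and only if $\rho$ and $\rho'$ are conjugate.
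\end{proposition}

\begin{proof}
A conjugating element is a constant transfer function. Conversely, suppose that $\rho'(\kappa(n,x))=b(\sigma^nx)\rho(\kappa(n,x))b(x)^{-1}$. Let $x^*$ be a chessboard with $a_0$ on even sites and $a_1$ on odd sites. After conjugating $\rho$, we may assume that $b(x^*)=1$. Taking $x=x^*$ shows that $\rho(n,1)=\rho'(n,1)$ for all even $n$.

Let $w=w_0\cdots w_l$ be a closed walk at $a_0$, and let $g=(le_1,[w]^{-1})$. Prolong $w$ to a bi-infinite walk by alternating between $a_0$ and $a_1$ on both sides, and set $x_m=w_{m_1+\dots+m_d}$. Both $y_N=\sigma^{-2Ne_1}x$ and $z_N=\sigma^{(l+2N)e_1}x$ converge to $x^*$. Moreover,
\[
g_N:=\kappa((l+4N)e_1,y_N)=(4Ne_1,1)\,g.
\]
By bi-invariance,
\[
\dist(\rho'(g),\rho(g))=\dist(\rho'(g_N),\rho(g_N))\le\dist(b(z_N),1)+\dist(b(y_N),1)\to0.
\]
The elements $g$ and $(n,1)$ generate $\Gamma$, so $\rho=\rho'$.
\end{proof}

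\section{Window complexes and contractible graphs}\label{s.window}

\subsection{Basic definitions}

A \textbf{cube} is a set $Q=n+\{0,1\}^I\subset\Z^d$ with $I\subset\{1,\dots,d\}$. We also regard it as an $|I|$-dimensional cell of $\R^d$, with its standard orientation. Put $Q^{+r}=Q+B(r)$.

\begin{definition}
Let $T$ be a graph and $r\ge0$. The \textbf{window complex} $\tW_r(T)$ has one copy $(Q,p)$ of the cell $Q$ for each cube $Q$ and each homomorphism $p:Q^{+r}\to T$. The face $Q'$ of $(Q,p)$ is identified with $(Q',p|_{Q'^{+r}})$.
\end{definition}

We say that $(Q,p)$ \textbf{lies over} $Q$. The group $\Z^d$ acts freely by translating cubes together with their patterns. A homomorphism $\phi:T\to T'$ induces the map $\phi_*(Q,p)=(Q,\phi\circ p)$.

Suppose that $T$ is bipartite, with a proper colouring $\chi:V_T\to\Z/2\Z$. Let $Y_r(T)=Y^d_r(T)$ be the subcomplex of cells satisfying $\chi(p(n))\equiv|n|_1$ for all $n$. Then $\tW_r(T)$ is the disjoint union of the two such subcomplexes given by $\chi$ and $\chi+1$.

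The next notion is a bipartite variant of contractibility in the discrete homotopy theory of \cite{BKLW}.

\begin{definition}
Let $L\ge1$. A bipartite graph $T$ is \textbf{$L$-contractible} if there are homomorphisms $g_0=\mathrm{id},g_1,\dots,g_L:T\to T$ such that $g_j(u)$ and $g_{j+1}(u)$ are adjacent for all $u$ and $j<L$, and $g_L$ takes its values in a single edge.
\end{definition}

We prolong the sequence to all $j>L$ by repeatedly exchanging the ends of this edge. In particular, $L$ can always be increased.

\begin{notation}
Let $B$ be a box or $\Z^d$. The \textbf{comb} $\widehat B$ is obtained by attaching a new leaf $n'$ to each site $n\in B$. We colour it so that $\chi(n)\equiv|n|_1$. Fix a neighbour $\nu(a)$ of each vertex $a$ of $G$. A homomorphism $p:B\to G$ extends to $\widehat p:\widehat B\to G$ by $\widehat p(n')=\nu(p(n))$.
\end{notation}

The leaves allow us to treat a single site like any other box.

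\begin{lemma}\label{l.comb}
The comb of $B=\prod_i\llbracket0,m_i\rrbracket$ is $(1+\sum_im_i)$-contractible.
\end{lemma}

\begin{proof}
If $B$ is a site, then $\widehat B$ is an edge. Otherwise, say that $m_1\ge1$. Define $s_1(n)=(|n_1-1|,n_2,\dots,n_d)$. For $i\ge2$, let $s_i(n)=n-e_i$ if $n_i>0$, and $s_i(n)=s_1(n)$ if $n_i=0$. Each $s_i$ is a homomorphism $B\to B$ which moves every vertex to a neighbour. So is the map $\widehat B\to B$ given by $n\mapsto s_1(n)$ and $n'\mapsto n$.

Apply this last map first. Then apply $s_i$ exactly $m_i$ times, for $i=d,d-1,\dots,1$. The partial compositions form the required sequence, and the last one has values in $\{0,e_1\}$.
\end{proof}

\subsection{Filling cycles}

Chains are cellular with integer coefficients, and $\|z\|$ is the sum of the absolute values of the coefficients. By a $0$-cycle we mean a $0$-chain whose coefficients sum to zero. In the next proposition we also allow $d=1$.

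\begin{proposition}\label{p.fill}
For each $d\ge1$ there is an integer $\alpha_d\ge1$ with the following property. Let $T$ be $L$-contractible, with $L\ge\max(r,2)$, and let $Y=Y^d_r(T)$.
\begin{enumerate}
\item $Y$ is connected, and it is simply connected if $d\ge2$.
\item For $0\le k<d$, every $k$-cycle $z$ of $Y$ lying over $[-L,L]^d$ bounds a chain of norm at most $L^{\alpha_d}\|z\|$ lying over $[-L^{\alpha_d},L^{\alpha_d}]^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$, for all $T$ at once.

\paragraph{(i) Slicing.}
For a finite interval $J\subset\Z$, let $T^J$ be the graph of homomorphisms $J\to T$, two of them being adjacent when they are adjacent at every point. Colour $p\in T^J$ by $\chi(p(j))+j$, which does not depend on $j\in J$. The maps $p\mapsto g_i\circ p$ show that $T^J$ is $L$-contractible.

Let $Z_j$ be the part of $Y$ lying over $\R^{d-1}\times\{j\}$. The part lying over $\R^{d-1}\times(j,j+1)$ is a product $Z_{j+1/2}\times(j,j+1)$. For $d\ge2$, reading patterns column by column gives
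\[
Z_j=Y^{d-1}_r\bigl(T^{\llbracket j-r,j+r\rrbracket}\bigr),\qquad
Z_{j+1/2}=Y^{d-1}_r\bigl(T^{\llbracket j-r,j+r+1\rrbracket}\bigr).
\]
The induction hypothesis applies to these complexes.

\paragraph{(ii) Pushing a slice upwards.}
Let $E\subset Y$ consist of the cells whose patterns take values in the final edge of the contraction. There is exactly one such cell over each cube, so $E$ is a copy of $\R^d$.

For a cell $(Q\times\{j\},p)$ of $Z_j$, extend $p$ upwards by
\[
p(m,j+r+i)=g_i\bigl(p(m,j+r)\bigr)\qquad(i\ge0).
\]
The extension is a homomorphism, and it is compatible with restriction to the faces of $Q$. Its restrictions therefore define a map $Z_j\times[j,j+2r+L]\to Y$ which sends cubes to cubes. This map is the inclusion at the bottom and takes values in $E$ at the top. Hence $Y$ is connected, and each inclusion $Z_j\subset Y$ is null-homotopic.

\paragraph{(iii) The fundamental group.}
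If $d\ge2$, all the $Z_j$ and $Z_{j+1/2}$ are connected. They are arranged along a line, so by van Kampen's theorem $\pi_1(Y)$ is generated by conjugates of the images of the groups $\pi_1(Z_j)$. These images are trivial by (ii).

\paragraph{(iv) Cycles.}
Suppose first that $k\ge1$. Write the part of $z$ between heights $j$ and $j+1$ as $u_j\times[j,j+1]$. Then $u_j$ is a $(k-1)$-cycle of $Z_{j+1/2}$. For $k\ge2$ this follows from $\partial z=0$. For $k=1$ it holds because the projection of $z$ to the last axis is a $1$-cycle of $\R$, hence zero.

By induction, $u_j=\partial v_j$, where $\|v_j\|\le L^{\alpha_{d-1}}\|u_j\|$ and $v_j$ lies over $[-L^{\alpha_{d-1}},L^{\alpha_{d-1}}]^{d-1}$. The cycle
\[
z'=z-\partial\sum_jv_j\times[j,j+1]
\]
is supported in $\bigcup_jZ_j$ and has norm at most $(1+2L^{\alpha_{d-1}})\|z\|$. If $k=0$, simply put $z'=z$.

By (ii), $z'$ is homologous to a cycle $z''$ of $E$ with $\|z''\|\le\|z'\|$, through a chain of norm at most $3L\|z'\|$. This step raises the support by at most $3L$. Finally, a cycle $z''$ of the cubical complex $[-M,M]^d$ bounds a chain of norm at most $dM\|z''\|$ in it: project onto the $d$ coordinate hyperplanes in turn, and add up the prisms swept out. All the bounds obtained are polynomial in $L$, and $L\ge2$. This gives $\alpha_d$.
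\end{proof}

\section{Proof of Theorem \ref{t.main}, locally constant cocycles}\label{s.local}

\begin{proposition}\label{p.local}
Let $\GG$ be any group. Every locally constant cocycle $c:\Z^d\times X\to\GG$ is cohomologous to $\rho\circ\kappa$ for some homomorphism $\rho:\Gamma\to\GG$, with a locally constant transfer function.
\end{proposition}

\begin{proof}
Choose $r$ such that each $c(e_i,x)$ depends only on $x|_{B(r)}$.

\paragraph{(i) Transport.}
Label the edge $(\{v,v+e_i\},p)$ of $\tW_r(G)$ by $c(e_i,\sigma^vx)$, where $x\in X$ extends $p$ (Lemma~\ref{l.extend}). Use the inverse label for the opposite orientation. The \emph{transport} along an edge path is the product of its labels, written from right to left.

If a path lies over a walk from $v$ to $v+n$ and all its patterns are restrictions of one configuration $x$, then its transport is $c(n,\sigma^vx)$. In particular, the transport around each $2$-cell is $1$. Transport thus depends only on the homotopy class of the path relative to its endpoints. It is also invariant under translations.

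Let $B$ be a box and $p:B\to G$ a homomorphism. By Lemma~\ref{l.comb} and Proposition~\ref{p.fill}, $\tW_r(\widehat B)$ has two components, both simply connected. For vertices $\xi,\xi'$ in the same component, let $\TT_p(\xi,\xi')$ be the transport along the image under $\widehat p_*$ of any path from $\xi$ to $\xi'$. This is well defined, and
\begin{equation}\label{e.transport}
\TT_p(\xi,\xi'')=\TT_p(\xi',\xi'')\TT_p(\xi,\xi'),\qquad
\TT_{p\circ\phi}(\xi,\xi')=\TT_p(\phi_*\xi,\phi_*\xi').
\end{equation}
Here $\phi:B'\to B$ is any homomorphism of boxes, extended to the combs by $\phi(u')=\phi(u)'$.

For $v\in\Z^d$ and $u\in B$, let $o(v,u)$ be the vertex over $v$ whose pattern is $u$ on the sites with the parity of $v$, and $u'$ on the others. Two vertices $o(v_1,u_1)$ and $o(v_2,u_2)$ are in the same component exactly when $v_1-v_2$ and $u_1-u_2$ have the same parity.

\paragraph{(ii) The homomorphism $\rho$.}
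Regard a walk $w$ of length $l$ as a homomorphism defined on the box $\{0,e_1,\dots,le_1\}$. For a walk in $G$ and $|n|_1\equiv l\pmod2$, put
\[
\tau(n,w)=\TT_w\bigl(o(0,0),o(n,le_1)\bigr).
\]
By \eqref{e.transport} and translation invariance, for every walk $\gamma$ of length $l$ in a box $B$, every $p:B\to G$ and every $v$,
\begin{equation}\label{e.tau}
\tau(n,p\circ\gamma)=\TT_p\bigl(o(v,\gamma_0),o(v+n,\gamma_l)\bigr).
\end{equation}
Applying this to $p=w\odot w'$ and to its two parts gives
\begin{equation}\label{e.mult}
\tau(n+n',w\odot w')=\tau(n',w')\,\tau(n,w)
\end{equation}
whenever the right-hand side is defined.

A closed walk $s$ of length $0$, $2$ or $4$ is the image of a closed walk in a site, an edge or a unit square. So $\tau(0,s)=1$ by \eqref{e.tau}. By \eqref{e.mult}, $\tau(n,w)$ depends only on $n$ and on the square-equivalence class of $w$. It follows that $\rho(n,[w])=\tau(n,w^{-1})$ defines a homomorphism $\Gamma\to\GG$.

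\paragraph{(iii) The transfer function.}
If $v+B(r)\subset B$, let $\iota(v)$ be the vertex of $\tW_r(\widehat B)$ over $v$ whose pattern is the inclusion. Define the locally constant function
\[
b(x)=\TT_{x|_{B(r)}}\bigl(\iota(0),o(0,0)\bigr).
\]
Let $\gamma$ be a walk from $0$ to $n$, let $B$ be a box containing $\gamma+B(r)$, and put $p=x|_B$. By \eqref{e.transport} and translation invariance,
\[
b(x)=\TT_p(\iota(0),o(0,0)),\qquad b(\sigma^nx)=\TT_p(\iota(n),o(n,n)).
\]
Also $c(n,x)=\TT_p(\iota(0),\iota(n))$. Hence, by \eqref{e.tau},
\[
b(\sigma^nx)\,c(n,x)\,b(x)^{-1}=\TT_p(o(0,0),o(n,n))=\tau(n,x_\gamma).
\]
Finally, put $b'(x)=\tau(\mu(x_0),t_{x_0})$. Equation \eqref{e.mult} gives
\[
\rho(\kappa(n,x))=b'(\sigma^nx)^{-1}\,\tau(n,x_\gamma)\,b'(x).
\]
So $x\mapsto b'(x)^{-1}b(x)$ is the required transfer function.
\end{proof}

\section{Proof of Theorem \ref{t.main}, summable variation}\label{s.summable}

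In this section $\GG$ has a complete bi-invariant metric, and $c$ is a cocycle whose variation $\omega=\omega_c$ is summable.

\subsection{Holonomies}

Let $D\subset\R^d$ be convex. A vector $v\in\Z^d$ is \textbf{inner} for $D$ if there is $\varepsilon>0$ such that $Nv+[-2\varepsilon N,2\varepsilon N]^d\subset D$ for all large $N$. We call $D$ \textbf{wide} if it has an inner vector.

\begin{lemma}\label{l.hol}
Let $x,y\in X$ agree on the sites of a wide set $D$. The limit
\[
h_D(x,y)=\lim_{N\to\infty}c(Nv,x)^{-1}c(Nv,y)
\]
exists and does not depend on the inner vector $v$. Moreover:
\begin{enumerate}
\item[(a)] $h_D(x,y)h_D(y,z)=h_D(x,z)$ if $z$ also agrees with $x$ on $D$;
\item[(b)] $h_{D'}(x,y)=h_D(x,y)$ if $D'\subset D$ is wide;
\item[(c)] $h_{D-n}(\sigma^nx,\sigma^ny)=c(n,x)\,h_D(x,y)\,c(n,y)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q(n)=c(n,x)^{-1}c(n,y)$. By bi-invariance,
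\begin{equation}\label{e.step}
\dist(q(n\pm e_i),q(n))\le\omega(r)\quad\text{whenever }n+B(r)\subset D.
\end{equation}
So $\dist(q((N+1)v),q(Nv))\le|v|_1\,\omega(\lfloor\varepsilon N\rfloor)$ for large $N$, and the limit exists.

Let $v'$ be another inner vector, with the same $\varepsilon$. Join $Nv$ to $Nv'$ by a lattice path of length $N|v-v'|_1$ which stays at bounded distance from the segment. By convexity and \eqref{e.step}, for large $N$,
\[
\dist(q(Nv),q(Nv'))\le N|v-v'|_1\,\omega(\lfloor\varepsilon N\rfloor).
\]
This tends to $0$ because $\omega$ is nonincreasing and summable.

Properties (a) and (b) are now immediate. For (c), the cocycle equation gives
\[
c(Nv,\sigma^nx)^{-1}c(Nv,\sigma^ny)=c(n,x)\,q(Nv+n)\,c(n,y)^{-1},
\]
and $q(Nv+n)$ has the same limit as $q(Nv)$ by \eqref{e.step}.
\end{proof}

Two opposite half-spaces have no common inner vector. The next lemma compares their holonomies by using a second coordinate direction.

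\begin{lemma}\label{l.plane}
Let $\Pi^+$ and $\Pi^-$ be the two half-spaces bounded by a hyperplane $\Pi=\{n_i=t\}$, $t\in\Z$. There is a function $k(x,y)\in\GG$, defined for $x,y$ agreeing on $\Pi$, such that $k(x,y)k(y,z)=k(x,z)$ and, for each sign, $k(x,y)=h_{\Pi^\pm}(x,y)$ whenever $x,y$ agree on $\Pi^\pm$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.hol}(c) and symmetry, we may take $\Pi^\pm=\{\pm n_1\ge0\}$. Let $S=\{n_2\le0\}$ and $V=\{n_2\ge|n_1|\}$. Define $\Psi:\Z^d\to\Z^d$ to be the identity on $S$ and, for $n_2\ge0$,
\[
\Psi(n)=\bigl(\operatorname{sgn}(n_1)\,(|n_1|-n_2)_+,\ (n_2-|n_1|)_+,\ n_3,\dots,n_d\bigr),
\]
where $t_+=\max(t,0)$. The two definitions agree for $n_2=0$. On each upper quadrant, the first two coordinates of $\Psi$ trace a path in $\Z^2$ parametrized by $|n_1|-n_2$. Hence $\Psi$ is a graph homomorphism. It maps each of $\Pi^+$ and $\Pi^-$ into itself, and it maps $V$ into $\Pi$.

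If $x,y$ agree on $\Pi$, then $x\Psi,y\Psi$ agree on $V$, and we set
\[
k(x,y)=h_S(x,x\Psi)\,h_V(x\Psi,y\Psi)\,h_S(y\Psi,y).
\]
The product rule follows from (a).

Suppose that $x,y$ agree on $\Pi^+$. Then so do $x\Psi,y\Psi$. The sets $V\cap\Pi^+$ and $S\cap\Pi^+$ are wide, so by (b) the holonomies $h_V$, $h_{V\cap\Pi^+}$, $h_{\Pi^+}$ and $h_{S\cap\Pi^+}$ coincide on the pair $(x\Psi,y\Psi)$. All three factors of $k(x,y)$ can therefore be computed with $h_{S\cap\Pi^+}$. By (a) and (b), their product is $h_{\Pi^+}(x,y)$. The case of $\Pi^-$ is the same.
\end{proof}

\subsection{Folding onto a box}

For a half-space $H$, put $\beta_H(x)=h_H(xF_H,x)$. We lift the fold to $X\times\GG$ by
\[
\Phi_H(x,g)=(xF_H,\ \beta_H(x)g).
\]

\begin{lemma}\label{l.commute}
If $H\cap H'$ contains a thick box, then $\Phi_H$ and $\Phi_{H'}$ commute. If $H\subset H'$, their composition is $\Phi_H$.
\end{lemma}

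\begin{proof}
The configurations $x$, $xF_H$, $xF_{H'}$ and $y=xF_HF_{H'}=xF_{H'}F_H$ agree on $H\cap H'$. If this set is wide, let $k=h_{H\cap H'}$. Otherwise it is a slab, and we take $k$ from Lemma~\ref{l.plane} for a hyperplane in the slab.

In both cases $k$ satisfies the product rule. By Lemma~\ref{l.hol}(b), it equals $h_H$ on pairs which agree on $H$, and $h_{H'}$ on pairs which agree on $H'$. So both compositions send $(x,g)$ to $(y,k(y,x)g)$. If $H\subset H'$, then $y=xF_H$ and $k=h_H$.
\end{proof}

\begin{proposition}\label{p.reduce}
The cocycle $c$ is cohomologous to a locally constant cocycle. If $c$ is H\"older, the transfer function can be chosen H\"older.
\end{proposition}

\begin{proof}
For a thick box $B$, let $\Phi_B$ be the composition of the $2d$ maps $\Phi_H$ associated with its faces. Write $\Phi_B(x,g)=(xF_B,\beta_B(x)g)$.

\paragraph{(i) Two identities.}
If $B\subset B'$, Lemma~\ref{l.commute} gives $\Phi_B\Phi_{B'}=\Phi_B$, that is,
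\begin{equation}\label{e.nested}
\beta_B(x)=\beta_B(xF_{B'})\,\beta_{B'}(x).
\end{equation}
Let $\Sigma^n(x,g)=(\sigma^nx,c(n,x)g)$. Since $(\sigma^nx)F_H=\sigma^n(xF_{H+n})$, Lemma~\ref{l.hol}(c) gives $\Phi_H\Sigma^n=\Sigma^n\Phi_{H+n}$. Hence $\Phi_B\Sigma^n=\Sigma^n\Phi_{B+n}$, that is,
\begin{equation}\label{e.shift}
\beta_B(\sigma^nx)\,c(n,x)=c(n,xF_{B+n})\,\beta_{B+n}(x).
\end{equation}

\paragraph{(ii) The new cocycle is locally constant.}
Take $B=\{0,1\}^d$, and let $B'$ be a box containing $B$ and $B+n$. By \eqref{e.shift}, and by \eqref{e.nested} applied to both $B$ and $B+n$,
\[
\beta_B(\sigma^nx)\,c(n,x)\,\beta_B(x)^{-1}
=c(n,xF_{B+n})\,\beta_{B+n}(xF_{B'})\,\beta_B(xF_{B'})^{-1}.
\]
The right-hand side depends only on $x|_{B'}$.

\paragraph{(iii) Regularity of $\beta_B$.}
Put $\Omega(N)=\sum_{j\ge N}\omega(j)$. Let $H$ be one of the half-spaces defining $B$, with inward unit normal $e$. Since $je+B(j)\subset H$, \eqref{e.step} shows that $\beta_H(x)$ is within $\Omega(N)$ of $c(Ne,xF_H)^{-1}c(Ne,x)$.

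Suppose that $x=y$ on $B(2N)$, with $N\ge1$. Then
\[
\dist(c(Ne,x),c(Ne,y))\le\sum_{j<N}\omega(2N-j)\le\Omega(N).
\]
The configurations $xF_H$ and $yF_H$ also agree on $B(2N)$, so they satisfy the same bound. Thus $\dist(\beta_H(x),\beta_H(y))\le4\Omega(N)$. Composing the $2d$ folds gives $\dist(\beta_B(x),\beta_B(y))\le8d\,\Omega(N)$. So $\beta_B$ is continuous, and it is H\"older when $c$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Propositions~\ref{p.reduce} and~\ref{p.local} give $\rho$ and the transfer function. Proposition~\ref{p.unique} gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{t.sharp}}\label{s.sharp}

Both counterexamples rely on the following test.

\begin{lemma}\label{l.test}
Let $c$ take values in a topological group and be cohomologous to a locally constant cocycle. Suppose that $c(n,x^*)=1$ for some chessboard $x^*$ and all even $n$. Then the values of $c$ on null pairs lie in a compact set.
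\end{lemma}

\begin{proof}
By Proposition~\ref{p.local}, $c(n,x)=b(\sigma^nx)^{-1}\rho(\kappa(n,x))b(x)$ with $b$ continuous. Taking $x=x^*$ gives $\rho(n,1)=1$ for even $n$. So $c(n,x)\in b(X)^{-1}b(X)$ for every null pair.
\end{proof}

\subsection{Non-summable variation}

Let $a$ be a vertex of $G$ with distinct neighbours $u,v$. For $R\ge0$, set
\[
\lambda_R=\tfrac12\bigl(\omega(R)-\omega(R+1)\bigr),\qquad
b_R(x)=(2R+1)^{1-d}\,\#\{m\in B(R):x_m=u\},
\]
and define
\[
c(n,x)=\sum_{R\ge0}\lambda_R\bigl(b_R(\sigma^nx)-b_R(x)\bigr).
\]
For $n=\pm e_i$, the difference in parentheses lies in $[-1,1]$ and depends only on $x|_{B(R+1)}$. So $c$ is a cocycle, and $\omega_c(r)\le2\sum_{R\ge r}\lambda_R=\omega(r)$. It vanishes on chessboards for even $n$.

Fix $N\ge1$ and $n=2Ne_1$. Let $x$ equal $a$ on odd sites. On an even site $m$, let $x_m=u$ if $m_1\ge N$ or $m=0$, and $x_m=v$ otherwise. The pair $(n,x)$ is null, since the corresponding walk is closed and visits $a$ at every second step.

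The odd sites contribute equally to $b_R(\sigma^nx)$ and $b_R(x)$. For even $m\ne0$, $x_m=u$ implies $x_{m+n}=u$. Hence $b_R(\sigma^nx)-b_R(x)\ge-1$ for all $R$. For $R<N$ this difference is at least $R-1$, because $B(R)$ has at least $R(2R+1)^{d-1}$ even sites. Therefore
\[
c(n,x)\ge\sum_{R<N}R\lambda_R-\tfrac12\omega(0).
\]
This is unbounded in $N$, since $\sum_RR\lambda_R=\frac12\sum_{r\ge1}\omega(r)=\infty$. Lemma~\ref{l.test} proves the first assertion.

\subsection{Matrix cocycles}

Identify the vertices of $K_3$ with $\Z/3\Z$. Each $x\in X^d_{K_3}$ has a height function $\eta_x$: the unique graph homomorphism $\Z^d\to\Z$ with $\eta_x(0)=0$ and $\eta_x(m)\equiv x_m-x_0\pmod3$. For $R\ge1$, call $m$ an \textbf{$R$-pit} of $x$ if $\eta_x(m+v)=\eta_x(m)+|v|_1$ whenever $|v|_1\le R$. Define
\[
\phi_R(n,x)=\sum_{\substack{m\text{ an $R$-pit}\\|m-n|_1<R}}2^{\eta_x(m)},\qquad
f(n,x)=\sum_{R\ge1}\bigl(\phi_R(n,x)-\phi_R(0,x)\bigr).
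\]
For $n=\pm e_i$, a pit $m$ contributes to the $R$-th term only if $|m|_1\in\{R-1,R\}$. In that case $\eta_x(m)=-|m|_1$. So this term has absolute value at most $(2R+1)^d2^{1-R}$, and it depends only on $x|_{B(2R)}$. Hence $f(\pm e_i,\cdot)$ is H\"older.

We have $\phi_R(n+n',x)=2^{\eta_x(n)}\phi_R(n',\sigma^nx)$. The series therefore converges for every $n$, and $f(n+n',x)=f(n,x)+2^{\eta_x(n)}f(n',\sigma^nx)$. It follows that
\[
c(n,x)=\begin{pmatrix}2^{\eta_x(n)}&0\\ f(n,x)&1\end{pmatrix}
\]
is a H\"older cocycle. It is the identity on chessboards for even $n$.

Take $x$ with $\eta_x(m)=N-\bigl|N-|m|_1\bigr|$, and take $n=2Ne_1$. Along the first axis the height rises to $N$ and returns to $0$, so $(n,x)$ is null. The only local minimum of $\eta_x$ is the origin, which is an $R$-pit exactly for $R\le N$. Thus $f(n,x)=-N$, and Lemma~\ref{l.test} proves the second assertion.\qed

\section{Proof of Theorem \ref{t.higher}}\label{s.higher}

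A \textbf{$k$-cochain} is a function $f(Q,x)\in A$ of a $k$-dimensional cube and a configuration, such that $f(Q+n,x)=f(Q,\sigma^nx)$. We extend it additively in $Q$ and put $\delta f(Q,x)=f(\partial Q,x)$. Let $\CC^k_r$ consist of the cochains for which $f(Q,x)$ depends only on $x|_{Q^{+r}}$.

The cellular chains of $\R^d$ form a free resolution of $\Z$ over $\Z[\Z^d]$. Hence $H^*(X;A)$ is the cohomology of $\bigcup_r\CC_r$. By Lemma~\ref{l.extend}, $\CC_r$ is the cellular cochain complex of the finite complex $W_r=\tW_r(G)/\Z^d$. Note that $W_0=W$. A real cochain is H\"older exactly when its distance to $\CC_r$ in the supremum norm decays exponentially in $r$.

\subsection{Degrees below the dimension}

\begin{lemma}\label{l.operators}
For each $r$ there are a cochain map $S_r:\CC_r\to\CC_0$ and additive maps $P_r:\CC_r\to\CC_r$ and $P'_r:\CC_0\to\CC_0$ of degree $-1$ such that, for $k<d$,
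\begin{align}
f-S_rf&=\delta P_rf+P_r\delta f&&(f\in\CC^k_r),\label{e.P}\\
g-S_rg&=\delta P'_rg+P'_r\delta g&&(g\in\CC^k_0).\label{e.Pprime}
\end{align}
For $A=\R$ these maps are linear, and the norms of $S_r$ and $P_r$ are bounded by a polynomial in $r$.
\end{lemma}

\begin{proof}
Let $U$ be the comb of $\Z^d$. Let $\Z^d$ act on $Y_r(U)$ by translating a cell and, at the same time, the values of its pattern. Let $\iota_r(Q)$ be the cell over $Q$ whose pattern is the inclusion, and let $\pi:Y_r(U)\to Y_0(U)$ restrict patterns.

We construct equivariant families of chains
\[
s(Q)\text{ in }Y_r(\widehat Q),\qquad
\psi(Q)\text{ in }Y_r(\widehat{Q^{+r}}),\qquad
\psi'(Q)\text{ in }Y_0(\widehat Q).
\]
The first is defined for all cubes and has the dimension of $Q$. The other two are defined for $\dim Q<d$ and have dimension $\dim Q+1$. We require that $s(\{0\})$ be the vertex $o(0,0)$ of Section~\ref{s.local}, and that
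\begin{align*}
\partial s(Q)&=s(\partial Q),\\
\partial\psi(Q)&=\iota_r(Q)-s(Q)-\psi(\partial Q),\\
\partial\psi'(Q)&=\iota_0(Q)-\pi s(Q)-\psi'(\partial Q).
\end{align*}
It suffices to treat the cubes $Q=\{0,1\}^I$, by induction on $|I|$, and to translate. By the equations for the faces of $Q$, each right-hand side is a cycle of dimension less than $d$ in the prescribed subcomplex. Lemma~\ref{l.comb} and Proposition~\ref{p.fill} provide a chain which it bounds.

The combs involved are $(1+d(2r+1))$-contractible, and the number of fillings depends only on $d$. So each filling can be performed with $L$ bounded by a polynomial in $r$. All the chains then have polynomially bounded norm.

Regard $f\in\CC_r$ as a translation-invariant cellular cochain on $\tW_r(G)$, and $g\in\CC_0$ as one on $\tW_0(G)$. Set
\[
S_rf(Q,x)=f(\widehat x_*s(Q)),\quad
P_rf(Q,x)=f(\widehat x_*\psi(Q)),\quad
P'_rg(Q,x)=g(\widehat x_*\psi'(Q)).
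\]
These are cochains by equivariance. They depend only on $x|_Q$, $x|_{Q^{+r}}$ and $x|_Q$ respectively. Since $f(\widehat x_*\iota_r(Q))=f(Q,x)$, the three equations above give $S_r\delta=\delta S_r$, \eqref{e.P} and \eqref{e.Pprime}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.higher}, assertions 1 and 2]
Fix $k<d$.

\paragraph{(i) Discrete coefficients.}
By \eqref{e.P}, a cocycle $f\in\CC^k_r$ is cohomologous in $\CC_r$ to $S_rf\in\CC^k_0$. If $g\in\CC^k_0$ equals $\delta b$ with $b\in\CC_r$, then $g=\delta(S_rb+P'_rg)$ by \eqref{e.Pprime}. So the inclusion $\CC_0\subset\CC_r$ induces an isomorphism in degree $k$ for every $r$. Assertion 1 follows.

\paragraph{(ii) H\"older cochains: surjectivity.}
Call a sequence of cochains \emph{small} if their norms decay exponentially in $r$. The operators $\delta$, $S_r$ and $P_r$ preserve smallness.

Let $f$ be a H\"older $k$-cocycle, and choose $f_r\in\CC^k_r$ with $f-f_r$ small. Then $\delta f_r$ is small, and so is $\delta S_rf_r=S_r\delta f_r$. As $\CC_0$ is finite-dimensional, there are cocycles $g_r\in\CC^k_0$ with $g_r-S_rf_r$ small. The cocycles $z_r=g_r+\delta P_rf_r\in\CC^k_r$ satisfy
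\[
f_r-z_r=(S_rf_r-g_r)+P_r\delta f_r,
\]
so $f-z_r$ is small.

Put $u_0=z_0$ and $u_r=z_r-z_{r-1}$. This is a small sequence of cocycles with $u_r\in\CC^k_r$. By \eqref{e.P},
\[
f=\sum_ru_r=\sum_rS_ru_r+\delta\sum_rP_ru_r.
\]
The first sum on the right is a cocycle of $\CC_0$, and $\sum_rP_ru_r$ is H\"older.

\paragraph{(iii) H\"older cochains: injectivity.}
Let $g=\delta b\in\CC^k_0$ with $b$ H\"older, and choose $b_r\in\CC_r$ with $b-b_r$ small. By \eqref{e.Pprime},
\[
g-\delta(P'_rg+S_rb_r)=S_r(g-\delta b_r)\longrightarrow0.
\]
The finite-dimensional space $\delta\CC_0^{k-1}$ is closed, so it contains $g$.
\end{proof}

\subsection{The top degree}

\begin{lemma}\label{l.section}
For $r\ge1$, the map on cellular chains induced by the restriction $W_{r+1}\to W_r$ has a right inverse which is a chain map.
\end{lemma}

\begin{proof}
Window complexes make sense with any box in place of $B(r)$, and we can enlarge the box one face at a time. By symmetry, it suffices to pass from $B'\times\llbracket a,b\rrbracket$ to $B'\times\llbracket a,b+1\rrbracket$, where $a<b$.

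Extend each pattern $p$ to all heights by folding at both ends in the last coordinate, and call the result $\bar p$. Fix a cube $Q$ of $\Z^{d-1}$. For a vertex or an edge $K$ of $\Z$, let $\langle K,p\rangle$ be the cell over $Q\times K$, for the larger window, whose pattern is read from $\bar p$.

A pattern $q$ over $Q\times[j,j+1]$ for the smaller window occupies the heights $\llbracket j+a,j+b+1\rrbracket$. Let $q^-$ and $q^+$ be its restrictions over $Q\times\{j\}$ and $Q\times\{j+1\}$. Since $a<b$, the extension $\bar q$ agrees with $\overline{q^-}$ at heights at most $j+b$, and with $\overline{q^+}$ at heights at least $j+a+1$. Define
\begin{align*}
(Q\times\{j\},p)&\longmapsto\langle\{j\},p\rangle,\\
(Q\times[j,j+1],q)&\longmapsto\langle[j,j+1],q\rangle+\langle[j-1,j],q\rangle-\langle[j-1,j],q^-\rangle.
\end{align*}
This map commutes with translations and with taking faces of $Q$. By the two agreements above, the boundary of the last chain in the vertical direction is $\langle\{j+1\},q^+\rangle-\langle\{j\},q^-\rangle$. So it is a chain map. The last two terms cancel after restriction to the smaller window, so it is a right inverse.
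\end{proof}

\begin{proof}[Proof of Theorem \ref{t.higher}, assertion 3]
For $r\ge1$, let $M_r$ be the kernel of the restriction map in Lemma~\ref{l.section}. It is a complex of finitely generated free abelian groups in degrees $0,\dots,d$, and $\CC_{r+1}\cong\CC_r\oplus\Hom(M_r,A)$ compatibly with the inclusion of $\CC_r$.

Step (i) above, with coefficients $\mathbb Q/\Z$, shows that $H_k(M_r)=0$ for $k<d$ and that $H_{d-1}(W_1)\cong H_{d-1}(W)$. The groups $H_d(M_r)$, $H_d(W_1)$ and $H_d(W)$ are free of finite rank. Let $m_r$ be the rank of the first. By the universal coefficient theorem,
\[
H^d(X;A)\cong H^d(W_1;A)\oplus\bigoplus_{r\ge1}A^{m_r},
\]
and each of $H^d(W_1;A)$ and $H^d(W;A)$ is the direct sum of $\mathrm{Ext}(H_{d-1}(W),A)$ and a finite power of $A$.

It remains to show that $\sum_rm_r=\infty$, or equivalently that $H^d(X;\Z)$ is not finitely generated. For each finite orbit $O\subset X$, the functional $f\mapsto\sum_{x\in O}f(\{0,1\}^d,x)$ vanishes on coboundaries. These functionals are linearly independent, since clopen sets separate points. There are infinitely many finite orbits: put a vertex with two distinct neighbours on the odd sites, and any periodic arrangement of these neighbours on the even sites.
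\end{proof}

\section{Cohomological triviality, with and without mixing}\label{s.cons}

Let $\pr:\Gamma\to\Z^d$ be the first projection. Its kernel is $\mathcal E^\square_G$. As a $\Z^d$-valued cocycle, $\pr\circ\kappa$ is cohomologous to $(n,x)\mapsto n$. Proposition~\ref{p.unique} therefore shows that
\begin{equation}\label{e.trivial}
\rho\circ\kappa\text{ is trivial}\iff\rho=\theta\circ\pr\text{ for some homomorphism }\theta:\Z^d\to\GG.
\end{equation}
Recall that $X^d_G$ is mixing exactly when $G$ is not bipartite \cite[Proposition 3.1]{CM}.

\begin{corollary}
Let $c$ and $\rho$ be as in Theorem~\ref{t.main}.
\begin{enumerate}
\item If $G$ is not bipartite, then $c$ is trivial if and only if $\rho$ is trivial on $\mathcal E^\square_G$.
\item If $G$ is bipartite, then $X^d_G$ always has a nontrivial cocycle with values in a discrete group. For discrete $\GG$, the cocycle $c$ becomes trivial in some discrete group containing $\GG$ if and only if $\rho$ is trivial on $\mathcal E^\square_G$.
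\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\pr$ is onto, and we apply \eqref{e.trivial}.

In the second case the image of $\pr$ is the lattice $\Lambda$ of even sites. The identity of $\Lambda$ does not extend to a homomorphism $\Z^d\to\Lambda$, so $\pr\circ\kappa$ is nontrivial as a $\Lambda$-valued cocycle. If $\rho$ is trivial on $\mathcal E^\square_G$, it induces an embedding $\Lambda/K\to\GG$ for some subgroup $K$. Then \eqref{e.trivial} applies in the amalgamated product $\GG*_{\Lambda/K}(\Z^d/K)$, which contains $\GG$. The converse follows from \eqref{e.trivial} in the larger group.
\end{proof}

The first assertion, applied to all $c$ and in particular to $\kappa$, recovers \cite[Theorem 1.1]{CGHO} and extends it to summable variation. The second accounts for the example on a single edge in \cite[Section 8]{CGHO}.

\begin{corollary}
If $X^d_G$ and $X^d_{G'}$ are topologically conjugate, then $\mathcal E^\square_G\cong\mathcal E^\square_{G'}$.
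\end{corollary}

\begin{proof}
Identify the two systems, and let $\kappa$ and $\kappa'$ be their cocycles. By Theorem~\ref{t.main}, $\kappa'$ is cohomologous to some $\rho\circ\kappa$, and $\kappa$ to some $\rho'\circ\kappa'$. By uniqueness, $\rho'\rho$ and $\rho\rho'$ are inner automorphisms, so $\rho$ is an isomorphism. Both $\pr\circ\rho\circ\kappa$ and $\pr\circ\kappa$ are cohomologous to $(n,x)\mapsto n$, so $\pr\circ\rho=\pr$. Hence $\rho$ identifies the two kernels.
\end{proof}

Theorems~\ref{t.main} and~\ref{t.sharp} give the exact regularity threshold in degree one. In higher degrees we have only treated H\"older cochains, and the threshold remains open.

\begin{question}
For $2\le k<d$, is every real $k$-cocycle whose variation satisfies $\sum_rr^{k-1}\omega(r)<\infty$ continuously cohomologous to an element of $\CC^k_0$?
\end{question}

\end{document}
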